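\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks[4]

\begin{document}

\title{Naturalness, Duality and Higher Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kawamura proposed to discard the one-loop quadratic divergence of a scalar mass by appeal to a duality of the proper time. We extend this result to any prescribed loop order, and replace the discarding by a cancellation in convergent four-dimensional integrals. For every $N$ there are real proper-time weights, with an exact inversion duality, for which all graphs with external legs and at most $N$ loops are free of power divergences. The same weights work for all masses, couplings and numbers of fields in scalar and Yukawa theories, including the gaugeless standard model. No mass counterterm is used, and Kawamura's formula is recovered at one loop. We also prove that no single scalar propagator does this for all $N$ at once.
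\end{abstract}

\section{Introduction}

The Higgs boson is light, and no partner protecting its mass has been found. It is therefore worth asking whether the quadratic divergence of a scalar mass could be absent because of the way in which short-distance physics cuts off the loops.

Kawamura~\cite{K} suggested that a remnant of a duality between the regions above and below a fundamental scale $\Lambda$ selects the logarithmic corrections. His scheme is defined at one loop, and he left its extension to higher loops and to several fields as an open problem (see also~\cite{K2}). Recently, Calisto and Cheung~\cite{CC} found a finite scalar theory in which an inversion of the loop momentum makes the one-loop mass correction vanish. They too left open whether the cancellation and the inversion can persist beyond one loop.

In this paper, we study this problem for theories defined by a weight on the proper time of each propagator. We prove that the cancellation can be achieved graph by graph through any prescribed order, with the duality kept exact, and with one choice of weights for all models of a class containing the Higgs--Yukawa sector of the standard model (SM). To our knowledge, no such coupling-independent choice of propagators was known beyond one loop. We also prove that the dependence of the weights on the order is unavoidable.

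Section 2 reviews earlier schemes and the difficulty at higher loops. Section 3 gives the construction and its limit, and Section 4 contains conclusions. Two lemmas are proved in the appendices.

\section{Naturalness and quadratic divergences}

\subsection{Earlier schemes}

In the $\phi^4$ theory, the one-loop mass correction is formally
\begin{equation}
\delta m^2=\frac{\lambda}{32\pi^2}\int_0^\infty e^{-m^2t}\,\frac{dt}{t^2}\,,
\end{equation}
where $t$ is the proper time. The prescription of~\cite{K} is to expand the exponential, keep the one term invariant under $t\to1/(\Lambda^4t)$, and integrate it from $1/\Lambda^2$ to $1/m^2$. This gives
\begin{equation}
\delta m^2=-\frac{\lambda}{32\pi^2}\,m^2\ln\frac{\Lambda^2}{m^2}\,,
\label{kaw}
\end{equation}
in line with Bardeen's argument from classical scale invariance~\cite{Bardeen}.\footnote{Other inversions of the proper time were studied by Padmanabhan~\cite{Pad} and by Abel and Dondi~\cite{AD}. The latter define finite theories by weighting the proper time, as we do, and find a mass correction of the order of the fundamental scale. For the one-loop Higgs mass in modular invariant string theory, see~\cite{ADi}.}

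In the model of~\cite{CC}, nothing is discarded. A momentum-dependent vertex makes the one-loop integrand odd under an inversion, so that the ultraviolet (UV) and infrared (IR) regions cancel. Sign-changing cutoff functions with a similar effect have been studied by Padilla and Smith~\cite{PS} and by Vieira~\cite{Vieira}, who also discusses higher loops. In those two works, the cutoff function is attached to the basic integrals to which an amplitude has been reduced.

Quadratic divergences can be removed to all orders by dimensional regularization or by subtraction~\cite{Fujikawa,AI}. The former is not a finite theory in four dimensions, and the latter amounts to a bare mass adjusted as a function of the couplings. Supersymmetry and the Veltman condition~\cite{Veltman} restrict the couplings themselves.

\subsection{Difficulty at higher loops}

The parametric integrand of a graph $G$ is governed by the Symanzik polynomial~\cite{BW}
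\begin{equation}
U_G(t)=\sum_{\mathcal T}\prod_{e\notin \mathcal T}t_e\,,
\end{equation}
where $\mathcal T$ runs over spanning trees. The two-loop vertex graph with a nested bubble has the massless integrand $d^4t/U^2$ with $U=t_1t_2+(t_1+t_2)(t_3+t_4)$. Inverting all proper times replaces $U$ by $t_3t_4+(t_1+t_2)(t_3+t_4)$. Thus even logarithmic terms cease to be invariant, and the rule of keeping invariant terms does not carry over.

If instead we modify the propagator, each two-point graph imposes its own nonlinear equation on that one function. We must show that these equations have a common real solution in which the particle pole survives.

\section{Naturalness and duality at higher loops}

\subsection{Basic idea}

We work in four-dimensional Euclidean space and set $\Lambda=1$ unless it is displayed. Consider any number of real scalars $\phi_a$ with $m_a^2\ge0$ and of massless Weyl fermions $\psi_{{\rm L}i}$, $\psi_{{\rm R}j}$, with
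\begin{equation}
\mathcal L_{\rm int}=\frac1{4!}\lambda_{abcd}\,\phi_a\phi_b\phi_c\phi_d
+\left(y_{aij}\,\phi_a\overline\psi_{{\rm L}i}\psi_{{\rm R}j}+{\rm h.c.}\right).
\label{L}
\end{equation}
The interactions of the SM without gauge fields have this form.\footnote{A cubic coupling, a Dirac mass insertion, or a scalar mass insertion of either sign is a vertex of (\ref{L}) with additional scalar legs at zero momentum. Such insertions are therefore covered as well.} We impose the following requirements.

\medskip
\noindent(a) All graphs are computed, without subtractions, from the propagators
\begin{equation}
D_{\rm S}(k^2+m_a^2),\qquad -i\sigma\!\cdot\!k\,D_{\rm L}(k^2),\qquad -i\overline\sigma\!\cdot\!k\,D_{\rm R}(k^2),
\end{equation}
where $D_s(z)=\int_0^\infty e^{-tz}\,d\rho_s(t)$ for the three species $s={\rm S,L,R}$. Each weight $\rho_s$ is real and equals $dt$ at large $t$.

\noindent(b) The measure $d\rho_s(t)/t^2$ changes sign under the duality $t\to1/t$.

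\noindent(c) The weights do not depend on the masses, the couplings or the number of fields.
\medskip

The transformation in (b) is that of~\cite{K}, and the sign is that found in~\cite{CC}. Two measures satisfying (b) are
\begin{equation}
d\rho_0=\theta(t-1)\,dt-\theta(1-t)\,t^2dt\,,\qquad
\pi_u=u^2\delta_u-u^{-2}\delta_{1/u}\,,
\end{equation}
where $\delta_u$ is the unit mass at $t=u$. We call $u$ the position of $\pi_u$. By a \emph{dual weight} we mean a finite sum
\begin{equation}
\rho=\rho_0+\sum_i c_i\pi_{u_i}\,,\qquad c_i\in\mathbb R,\quad 1<u_i<2\,.
\end{equation}
Its propagator is
\begin{equation}
D(z)=\frac{e^{-z}}z-\int_0^1t^2e^{-tz}dt+\sum_ic_i\left(u_i^2e^{-u_iz}-u_i^{-2}e^{-z/u_i}\right).
\end{equation}
The difference $D(z)-1/z$ is entire, so there is no new pole. Since $D(z)=O(z^{-3})$ as $z\to+\infty$, all graphs are UV finite.

At one loop in the $\phi^4$ theory, the terms of order $\Lambda^2$ cancel by (b). Expanding in $m^2$, we obtain
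\begin{align}
\delta m^2&=\frac{\lambda}{32\pi^2}\int_0^\infty e^{-m^2t}\,\frac{d\rho(t)}{t^2}\nonumber\\
&=-\frac{\lambda m^2}{32\pi^2}\Big[\ln\frac1{m^2}+\frac12-\gamma+\sum_ic_i\big(u_i-u_i^{-1}\big)\Big]+O(m^4)\,,
\label{one}
\end{align}
where $\gamma$ is the Euler constant.

To illustrate the next step, take $\rho=\rho_0+c\pi_u$. The massless sunset graph at zero momentum is proportional to
\begin{equation}
\int\frac{d\rho(t_1)\,d\rho(t_2)\,d\rho(t_3)}{(t_1t_2+t_2t_3+t_3t_1)^2}\,.
\end{equation}
This is a polynomial in $c$, in which the coefficient of $c^3$ is
\begin{equation}
\frac{u^2-u^{-2}}9-\frac{3u^2}{(u^2+2)^2}+\frac{3u^{-2}}{(u^{-2}+2)^2}\,.
\end{equation}
For $u^2=2$, this coefficient is $19/600\ne0$. Hence the duality alone does not remove the two-loop divergence. However, a real cubic has a real root, so a suitable dual weight does.

Both features of this example generalize. First, every scalar two-point graph is odd under
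\begin{equation}
(\rho_{\rm S},\rho_{\rm L},\rho_{\rm R})\to(-\rho_{\rm S},-\rho_{\rm L},\rho_{\rm R})\,,
\label{flip}
\end{equation}
so that the Borsuk--Ulam theorem supplies a common real zero.\footnote{The same sign rule underlies the ``goofy'' transformations~\cite{goofy}, which reverse kinetic and mass terms together. We do not impose it as a symmetry. The use of the Borsuk--Ulam theorem to solve equations of odd degree is classical.} Second, the leading parts of the equations are nondegenerate, which prevents this zero from losing the particle pole.

\subsection{Radiative corrections on scalar masses}

By a graph we mean a connected amputated graph with at least one external leg; its lines are its internal lines. Suppose that $G$ has $l$ loops, $E_{\rm S}$ scalar and $E_{\rm F}$ fermion lines, and $n_{\rm S}$ scalar and $n_{\rm F}$ fermion legs. Its degree of divergence is
\begin{equation}
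\omega=4l-2E_{\rm S}-E_{\rm F}=4-n_{\rm S}-\tfrac32n_{\rm F}\,.
\label{omega}
\end{equation}
Left and right lines alternate along a fermion loop, so each such loop has an even number of vertices. Therefore $n_{\rm S}$ is even when $n_{\rm F}=0$. The only graphs with $\omega>0$ are then the scalar two-point graphs ($\omega=2$) and the fermion two-point graphs ($\omega=1$).

We introduce an IR scale $\mu_0$ by restricting all proper times to $t\le\tau=1/\mu_0^2$, with $\tau\ge2$. Let $A_G^\tau(p,m^2)$ be the amplitude without couplings and symmetry factors. Here $p$ denotes the independent external momenta. Each scalar line has its own $m_e^2\ge0$, and $\overline m$ is the largest mass. Below, $K$ denotes a constant and $P$ a polynomial with nonnegative coefficients. They may depend on the graph and on the order $N$, but not on any scale.

\begin{theorem}
For every $N$ there are dual weights $\rho_{\rm S},\rho_{\rm L},\rho_{\rm R}$ with the following properties.

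\noindent{\rm(i)} Every graph with at most $N$ loops satisfies, for $\mu_0^2\le\Lambda^2/2$,
\begin{equation}
|A_G|\le\mu_0^{\,\omega}\Big(1+\ln\frac{\Lambda^2}{\mu_0^2}\Big)^{K}
P\Big(\frac{|p|}{\mu_0},\frac{\overline m^2}{\mu_0^2}\Big)\,.
\label{main}
\end{equation}
In particular, for massless fields, each scalar two-point graph at $p=0$ tends to zero as $\mu_0\to0$ with $\Lambda$ fixed.

\noindent{\rm(ii)} If all lines of such a graph are scalars with masses at least $m$, where $0<m^2\le\Lambda^2/2$, the limit $\mu_0\to0$ exists. It obeys a bound of the form (\ref{main}) with $m$ in place of $\mu_0$.

\noindent{\rm(iii)} The one-loop mass correction in the $\phi^4$ theory is given by (\ref{kaw}), up to $O(m^4/\Lambda^2)$.
\end{theorem}

Thus, through $N$ loops, the correction to a scalar mass squared is bounded by low-energy scales times a power of $\ln\Lambda$.

We first set up the equations to be solved. Call a scalar two-point graph \emph{basic} if it has $E\ge2$ lines and any two of them lie on a common cycle. It has \emph{type} $(l,j)$ if it has $l$ loops, $j$ left lines and $j$ right lines. By (\ref{omega}),
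\begin{equation}
E_{\rm S}=2l-1-j\,,\qquad E=2l-1+j\,.
\label{count}
\end{equation}
This counting holds for all scalar two-point graphs. Since $E_{\rm S}+j$ is odd, it proves the sign rule (\ref{flip}).

For a basic graph, Gaussian integration over the loop momenta gives
\begin{equation}
A_G^\tau(0,0)=\int_{t_e\le\tau}I_G(t)\prod_e d\rho_{s(e)}(t_e)\,,\qquad
I_G=\frac{W_G(t)}{U_G(t)^{2+j}}\,.
\end{equation}
Each of the $j$ contractions of fermion momenta supplies one factor $1/U_G$. The function $I_G$ is homogeneous of degree $-2l-j$. The polynomial $W_G$ is real, because each fermion loop has an even number of factors $i$ and the Euclidean matrices $\sigma\cdot k$, $\overline\sigma\cdot k$ are real multiples of $SU(2)$ matrices.

Average $I_G$ over permutations of variables of the same species; this does not change the integral. Let $H_{l,j}$ be the real span of the averaged functions of type $(l,j)$, and put
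\begin{equation}
F_h=\int h(t)\prod_ed\rho_{s(e)}(t_e)\,,\qquad h\in H_{l,j}\,.
\end{equation}
Choose a basis of each $H_{l,j}$ with $l\le N$, and list all the basis elements as $h_1,\dots,h_M$. The basic graphs with $l\le N$ vanish at $p=m=0$ exactly when all $F_{h_i}$ vanish.

A \emph{packet} is a finite list of positions, each labeled by a species. Given packets $a=1,\dots,M+1$, let $\pi_{a,s}$ be the sum of the $\pi_u$ over the positions of species $s$ in packet $a$. Define
\begin{equation}
\rho_s=x_0\rho_0+\sum_ax_a\pi_{a,s}\quad(s={\rm S,L}),\qquad
\rho_{\rm R}=x_0^2\rho_0+\sum_ax_a^2\pi_{a,{\rm R}}\,.
\label{family}
\end{equation}
Then $F_h$ is a homogeneous polynomial in $x$ of odd degree
\begin{equation}
d=E_{\rm S}+3j=2l+2j-1\,.
\label{deg}
\end{equation}
In view of (\ref{one}), we also define the linear form
\begin{equation}
\kappa(x)=\big(\tfrac12-\gamma\big)x_0+\sum_ax_a\sum_{u\in a,\ \text{species S}}\big(u-u^{-1}\big)\,.
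\end{equation}
The following lemmas are proved in Appendices A and B.

\begin{lemma}
The $M+1$ packets can be chosen, with all positions in $(1,2)$, so that for $x_0=0$ the equations $\kappa=F_{h_1}=\dots=F_{h_M}=0$ imply $x=0$.
\end{lemma}

\begin{lemma}
Fix such packets. Let $x$ be real with $|x|=1$, and let $T\ge2$. Suppose that $A_G^T(0,0)=0$ for all basic graphs with at most $N$ loops. Then every graph with at most $N$ loops satisfies
\begin{equation}
|A_G^\tau(p,m^2)|\le\tau^{-\omega/2}(1+\ln\tau)^KP(\sqrt\tau|p|,\tau\overline m^2)\,,\qquad2\le\tau\le T\,,
\label{bound}
\end{equation}
and every basic one satisfies
\begin{equation}
|A_G^{\tau=2}(0,0)|\le C|x_0|\,.
\label{small}
\end{equation}
Here $K$, $P$ and $C$ are independent of $x$ and $T$.
\end{lemma}

\begin{proof}[Proof of Theorem 1]
Take the packets of Lemma 1. With the proper times restricted to $t\le T$, the map
\begin{equation}
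x\mapsto(\kappa,F_{h_1},\dots,F_{h_M})
\end{equation}
from the sphere $S^{M+1}$ to $\mathbb R^{M+1}$ is continuous and odd. The Borsuk--Ulam theorem~\cite{Borsuk} states that every continuous odd map $S^n\to\mathbb R^n$ has a zero. Let $x^{(T)}$ be one; Lemma 2 applies to it.

By compactness, $x^{(T)}\to x^*$ along a sequence $T\to\infty$, with $|x^*|=1$ and $\kappa(x^*)=0$. At fixed $\tau$, $p$ and $m^2$, the amplitudes are polynomials in $x$. Hence $x^*$ satisfies (\ref{small}), and it satisfies (\ref{bound}) for all $\tau\ge2$.

Suppose that $x_0^*=0$. The weights are then supported in $t<2$, so (\ref{small}) gives $F_{h_i}(x^*)=0$ for all $i$. By Lemma 1, $x^*=0$, which is a contradiction.

We may therefore replace $x^*$ by $x^*/x_0^*$. This multiplies each amplitude by a constant and makes (\ref{family}) a triple of dual weights. Restoring $\Lambda$ in (\ref{bound}) gives (i). Statement (iii) follows from (\ref{one}) and $\kappa=0$.

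For (ii), we use the bound (\ref{massive}) on $\partial_\tau A_G^\tau$ from Appendix B, which passes to $x^*$ in the same way. It is integrable at $\tau=\infty$. After the substitution $\tau=v/m^2$, its integral over $v\ge1$ is bounded by the right-hand side of (\ref{main}) at $\mu_0=m$, with a new $P$. Adding the value of the amplitude at $\tau=1/m^2$, which is bounded by (i), proves (ii).
\end{proof}

\subsection{Limit of infinitely many loops}

We now ask whether a different choice of propagator could work for all orders at once. It cannot, even without the duality or the proper-time representation. The obstruction is the factorial growth of bubble chains, known as the IR renormalon (see, e.g.,~\cite{MZ}). What we need is that no cutoff can make its coefficient vanish.

Write $\int_k=\int d^4k/(2\pi)^4$. For a massless scalar propagator $\Delta(k)$, define
\begin{equation}
B(q)=\int_k\Delta(k)\Delta(k+q)\,,\qquad S_n=\int_q\Delta(q)B(q)^n\,.
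\end{equation}
Then $S_n$ is the $(n+1)$-loop two-point graph, at zero momentum, in which the ends of a chain of $n$ bubbles are joined by one more line.

\begin{theorem}
Let $\Delta$ be real and even, and let $\Delta(k)-\theta(1-|k|)/k^2$ be bounded and integrable. Then there is $\Lambda_*>0$ such that
\begin{equation}
S_n=\frac{n!\,\Lambda_*^2}{(16\pi^2)^{n+1}}\,\big(1+o(1)\big)\,,\qquad n\to\infty\,.
\label{ren}
\end{equation}
Consequently, with this propagator, some massless quartic scalar theory has a nonzero mass correction at a finite order.
\end{theorem}

\begin{proof}
Write $\Delta=\Delta_1+R$ with $\Delta_1=\theta(1-|k|)/k^2$. The convolutions $\Delta_1*R$ and $R*R$ are bounded and continuous, since one factor is integrable and the other is bounded. The convolution $\Delta_1*\Delta_1$ is bounded for $|q|\ge\delta>0$, since one of $|k|$ and $|k+q|$ is then at least $\delta/2$.

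The angular average of $1/(k+q)^2$ is $1/\max(k^2,q^2)$. Hence, for $|q|<1$,
\begin{equation}
\int_k\frac{\theta(1-|k|)}{k^2(k+q)^2}=\frac{1-\ln q^2}{16\pi^2}\,.
\end{equation}
The further restriction $|k+q|<1$ changes this by $O(|q|)$ as $q\to0$. Thus $16\pi^2B(q)=v+o(1)$, where $v=\ln(\Lambda_*^2/q^2)$ for some $\Lambda_*>0$.

Given $0<\epsilon<1$, choose $\delta$ so that $|q|<\delta$ implies
\[
v>\epsilon,\qquad|16\pi^2B-v|\le\epsilon,\qquad|q^2\Delta-1|\le\epsilon\,.
\]
The region $|q|\ge\delta$ contributes $O(C^n)$ to $S_n$, for some $C$. The contribution of $|q|<\delta$ to $(16\pi^2)^{n+1}S_n$ lies between the two values
\begin{equation}
(1\pm\epsilon)\Lambda_*^2\int_{v(\delta)}^\infty(v\pm\epsilon)^ne^{-v}dv
=(1\pm\epsilon)e^{\pm\epsilon}\Lambda_*^2\,n!+O(C^n)\,.
\end{equation}
Dividing by $n!$, and taking $n\to\infty$ and then $\epsilon\to0$, proves (\ref{ren}).

Finally, choose $n$ with $S_n\ne0$. Introduce a different scalar for each line of this graph, and one more, $\phi_0$, for both legs. For each vertex, include in the potential the product of the four fields meeting there, with an independent coupling. Only this graph contributes to the term of the $\phi_0$ self-energy that is linear in every coupling, so it cannot be canceled by other graphs.
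\end{proof}

Every dual weight satisfies the hypothesis of Theorem 2. Its IR-regulated propagators are bounded by $Ck^{-2}(1+k^2)^{-2}$, so the regulated chain tends to $S_n$ by dominated convergence. The weights in Theorem 1 must therefore depend on $N$.

\section{Conclusions}

We have extended the one-loop duality scheme of~\cite{K} to any prescribed loop order and to all theories of the form (\ref{L}). The quadratic divergences cancel within each graph, at finite $\Lambda$, under one set of Feynman rules. We have also shown that no single propagator achieves this for all orders and all models. This does not exclude an all-order cancellation between graphs in one particular model, nor does it treat momentum-dependent vertices such as those of~\cite{CC}.

The duality by itself cancels the one-loop scalar tadpole. The other cancellations come from fixing finitely many numbers in the weights. This is a tuning, but it is made once, and it survives any change of the couplings or of the field content. Our proof gives the existence of these numbers without estimating their size. It therefore does not determine the range of couplings for which the first uncanceled order is small.

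The scope of the method is limited in several further respects. The vanishing of the tadpole forces $D_{\rm S}$ to change sign, and that of the fermion loop, proportional to $\int_kk^2D_{\rm L}D_{\rm R}$, forces $D_{\rm L}\ne D_{\rm R}$. The theories are defined in Euclidean perturbation theory and, unlike~\cite{CC}, we make no claim about unitarity at the scale $\Lambda$. Gauge fields are not included. Vacuum graphs cannot all be canceled, since the three-loop graph $\int d^4x\,\Delta(x)^4$ is positive. Finally, (\ref{main}) allows corrections proportional to the squared mass of a heavy field, so the gauge hierarchy problem caused by heavy particles remains, as it does in~\cite{K}.

\appendix

\section{Independence of the cancellation conditions}

We prove Lemma 1, setting $x_0=0$ throughout. The idea is to continue the positions to complex values near a zero of a Symanzik polynomial, where one equation can be isolated from the others.

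\medskip
\noindent(i) Properties of $U_G$

Let $G$ be basic, and let $J$ be a nonempty proper subset of its lines. Choose $e\in J$, $e'\notin J$ and a cycle containing both. Extend the cycle with $e'$ removed to a spanning tree. Exchanging $e$ for $e'$ gives another spanning tree. Hence \emph{the monomials of $U_G$ do not all have the same degree in the variables of $J$.}

It follows that $U_G$ depends on every variable, and that it is no longer homogeneous if some, but not all, of its variables are inverted. We also recover the known fact that $U_G$ is irreducible. Indeed, it is homogeneous and of degree one in each variable, so two nonconstant factors would be homogeneous in disjoint sets of variables.

\medskip
\noindent(ii) The statement to be proved by induction

The coefficients of $F_h(x)$ are rational functions of the positions. Their denominators are products of monomials and of expressions $U_G(v_1,\dots,v_E)$, in which each $v_e$ is a position or its inverse. Each such expression is a nonzero Laurent polynomial with positive integer coefficients.

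For $n$ homogeneous polynomials of given positive degrees in $n$ variables, the resultant is a polynomial in their coefficients which vanishes exactly when they have a nonzero common complex root~\cite{CLO}. We prove the following statement.

\emph{Let $H'$ be a direct sum of complex subspaces $H'_{l,j}\subset H_{l,j}\otimes\mathbb C$, of total dimension $n$, with a basis chosen in each summand. There are $n+1$ packets for which the resultant of $\kappa$ and the $n$ corresponding forms $F_h$ is not identically zero as a function of the positions.}

Lemma 1 is the case $n=M$, because a nonzero rational function cannot vanish throughout an open real box.

For $n=0$, take one packet with one scalar position, so that $\kappa=x_1(u-u^{-1})$. For $n>0$, choose a nonzero summand $V=H'_{l,j}$ with the largest number $E$ of lines. Introduce a new packet $u=(u_1,\dots,u_E)$ with the species of a graph of this type. For $h\in V$, put
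\begin{equation}
f_h(u)=\int h\;d\pi_{u_1}\cdots d\pi_{u_E}
=\sum_{\varepsilon_i=\pm1}\varepsilon_1\cdots\varepsilon_E\;g(u_1^{\varepsilon_1},\dots,u_E^{\varepsilon_E})\,,
\label{f}
\end{equation}
where $g(u)=(u_1\cdots u_E)^2h(u)$.

\medskip
\noindent(iii) Existence of a pole

Take $0\ne h\in V$. It has negative degree, so it is not a polynomial. Hence it has a pole along $U=0$, where $U$ is the Symanzik polynomial of some basic graph of this type, with some ordering of the variables.

The terms of (\ref{f}) with mixed signs have no pole along $U=0$. By (i), the nonmonomial factors of their denominators are irreducible and not homogeneous, so none of them is $U$ times a monomial.

The two remaining terms are homogeneous, of degrees $\pm(2E-2l-j)=\pm(E-1)$. These degrees are different. Since the hypersurface $U=0$ is invariant under scaling, the sum can be regular along it only if each term is. But $g$ has a pole there, and so $f_h$ does.

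Let $r\ge1$ be the largest order of this pole among all $f_h$ with $h\in V$. Choose a complex point $u^*$ on $U=0$ with two properties.

\smallskip
\noindent($\alpha$) All $U^rf_h$ with $h\in V$ are regular at $u^*$, and the linear functional $\Theta(h)=(U^rf_h)(u^*)$ is nonzero.

\noindent($\beta$) No nonzero polynomial with rational coefficients in at most $E-1$ of the variables vanishes at $u^*$.
\smallskip

Such a point exists. Since $U$ is irreducible and depends on all variables, these conditions exclude only countably many proper subvarieties of the hypersurface. By ($\beta$), no coordinate of $u^*$ is zero.

\medskip
\noindent(iv) The inductive step

Replace $V$ by $\ker\Theta$ in $H'$. The resulting space $H''$ has dimension $n-1$, so the induction provides $n$ old packets for it, with variables $x'$.

Consider the denominators that contain at most $E-1$ of the new positions. By ($\beta$), at $u=u^*$ each is a nonzero Laurent polynomial in the old positions. Fix the old positions so that none of these finitely many denominators vanishes, and so that the resultant for $H''$ is nonzero.

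Write the variable of the new packet as $\eta y$, where $\eta^d=U(u)^r$ and $d$ is the degree (\ref{deg}) for $V$. Let $u\to u^*$ through points where no denominator vanishes. Then $\eta\ne0$ and $\eta\to0$.

Expand $F_h$ multilinearly in the measures $\pi_v$, where $v$ runs over all positions. A term containing some, but not all, of the new positions has a bounded coefficient times a positive power of $\eta$, and tends to zero. Since $E$ is maximal, a term containing all of them occurs only for $h\in V$, and contains each exactly once. These terms sum to $E_{\rm S}!\,(j!)^2(\eta y)^df_h(u)$. Therefore, coefficient by coefficient,
\begin{equation}
F_h\to F_h(x')+E_{\rm S}!\,(j!)^2\,\Theta(h)\,y^d\qquad(h\in V)\,,
\end{equation}
while $\kappa\to\kappa(x')$, and $F_h\to F_h(x')$ for the other types.

In the limiting system, $\kappa$ and the equations from $H''$ force $x'=0$. An equation with $\Theta(h)\ne0$ then forces $y=0$. The limiting resultant is thus nonzero, and by continuity so is the resultant for $u$ near $u^*$. Rescaling $y$ by $\eta\ne0$ does not affect the existence of a nonzero root. This completes the induction. \qed

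\section{Bounds on the amplitudes}

We prove Lemma 2 by the flow equation method of Polchinski~\cite{Pol} and of Keller, Kopper and Salmhofer~\cite{KKS}, applied to individual graphs.

Let $\partial^w$ be a derivative with respect to the external momenta and the $m_e^2$. In its order $|w|$, a momentum derivative counts once and an $m_e^2$ derivative counts twice. Write $Q$ for any expression $(1+\ln\tau)^KP(\sqrt\tau|p|,\tau\overline m^2)$, with $K$ and $P$ independent of $x$ and $T$. It is nondecreasing in $\tau$. We show that
\begin{equation}
|\partial^wA_G^\tau|\le\tau^{(|w|-\omega)/2}\,Q\,,\qquad2\le\tau\le T\,,
\label{ind}
\end{equation}
for all $w$ and all graphs with at most $N$ loops, by induction on the number of lines. Spinor components are estimated separately. A single vertex has $\omega=0$ and a constant amplitude, which starts the induction.

\medskip
\noindent(i) The initial value

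At $\tau=2$, each propagator and each of its derivatives is bounded by $C(1+|k|)^{-5}$, uniformly for $|x|=1$ and $m_e^2\ge0$. Choose a spanning tree, and use the momenta of the other lines as loop momenta. Bound the tree lines by their suprema and integrate the others. This gives $|\partial^wA_G^{\tau=2}|\le C$. The same argument gives absolute convergence at every finite $\tau$, also with each $\rho_s$ replaced by $|\rho_s|$.

\medskip
\noindent(ii) The flow

Put $a=0$ for a scalar line $e$ and $a=1$ for a fermion line. For $\tau\ge2$, the $\tau$ derivative $\dot C_e$ of its propagator is $e^{-\tau(k^2+m_e^2)}$ times $x_0$ or $x_0^2$, times the spinor numerator if $a=1$. Hence
\begin{equation}
|\partial^w\dot C_e(k)|\le|x_0|\,\tau^{(|w|-a)/2}P(\sqrt\tau|k|)\,e^{-\tau(k^2+m_e^2)}\,.
\label{Cdot}
\end{equation}
Cutting $e$ gives either one graph $G-e$ or, if $e$ is a bridge, two graphs $G_1$ and $G_2$. Up to signs and spinor contractions, the product rule reads
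\begin{equation}
\partial_\tau A_G^\tau=\sum_{e\ \text{not a bridge}}\int_k\dot C_e(k)\,A^\tau_{G-e}(p,k,-k)
+\sum_{e\ \text{a bridge}}A^\tau_{G_1}\,\dot C_e\,A^\tau_{G_2}\,.
\end{equation}
The graphs on the right have fewer lines, and
\[
\omega(G-e)=\omega-2-a\,,\qquad\omega(G_1)+\omega(G_2)=\omega+2-a\,.
\]
The Gaussian integral over $k$ supplies $\tau^{-2}$. The induction hypothesis and (\ref{Cdot}) therefore give
\begin{equation}
|\partial_\tau\partial^wA_G^\tau|\le|x_0|\,\tau^{-1+(|w|-\omega)/2}\,Q\,.
\label{flow}
\end{equation}
If all lines are scalars with $m_e\ge m$, we may keep the mass factor in (\ref{Cdot}) and obtain
\begin{equation}
|\partial_\tau A_G^\tau|\le e^{-\tau m^2}\tau^{-1-\omega/2}\,Q\,.
\label{massive}
\end{equation}
For $|w|\ge\omega$, integrating (\ref{flow}) upward from $\tau=2$ proves (\ref{ind}).

\medskip
\noindent(iii) The cases with $|w|<\omega$

Reversing all momenta multiplies $A_G^\tau$ by $(-1)^{E_{\rm F}}=(-1)^\omega$. Thus, for $\omega-|w|=1$, the function $\partial^wA_G^\tau$ is odd in $p$ and vanishes at $p=0$. Its momentum derivative is bounded by $Q$, so the function itself is bounded by $|p|Q=\tau^{-1/2}(\sqrt\tau|p|)Q$. This is (\ref{ind}).

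There remains $\omega=2$, $w=0$. The bounds already obtained for the first derivatives give
\[
|A_G^\tau(p,m^2)-A_G^\tau(0,0)|\le\big(|p|\tau^{-1/2}+\overline m^2\big)Q\,,
\]
which has the required form. It suffices to prove
\begin{equation}
|A_G^\tau(0,0)|\le C\tau^{-1}(1+\ln\tau)^K\,.
\label{origin}
\end{equation}
Decompose $G$ into its blocks, that is, its maximal nonseparable subgraphs, counting each self-loop and each bridge as a block. There are three possibilities.

If $G$ is the one-loop tadpole, the duality gives $A_G^\tau(0,0)=-x_0/(16\pi^2\tau)$.

If $G$ is basic, then $A_G^T(0,0)=0$ by assumption. Integrating (\ref{flow}) downward from $T$ gives
\begin{equation}
|A_G^\tau(0,0)|\le C|x_0|\int_\tau^\infty(1+\ln t)^K\frac{dt}{t^2}\le C'|x_0|\,\tau^{-1}(1+\ln\tau)^K\,.
\end{equation}
This proves both (\ref{origin}) and (\ref{small}).

Otherwise $G$ has several blocks. Every cycle, and in particular every fermion loop, lies within one block. At zero external momentum, the amplitude is therefore the product of the amplitudes of the blocks, and $\omega=4l-2E_{\rm S}-E_{\rm F}$ is additive over them. A bridge is a scalar line at zero momentum; it has $\omega=-2$ and is bounded by $C\tau$. Every other block, with its missing half-lines regarded as legs, is a graph with fewer lines and obeys (\ref{ind}). Multiplying these bounds gives (\ref{origin}).

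This completes the induction, and (\ref{bound}) is the case $w=0$. \qed

\end{document}
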